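# Insensitivity of Join-the-Idle-Queue at Critical Load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ parallel servers under the Join-the-Idle-Queue policy when the spare capacity converges to a finite number $\alpha$ of servers. In this regime a positive fraction of the jobs has to wait. The limit is known for exponential service times. We determine it for every service distribution with a density and a finite variance, and for every work-conserving discipline.

In equilibrium, the workload per server converges to an affine function of a two-dimensional Bessel process with drift. The limiting law of the number of idle servers does not depend on the service distribution, and neither does the law of the queue lengths under processor sharing. Under FIFO, the mean waiting time is asymptotically twice that of a single server of speed $N$.

The proof is an averaging principle with three time scales. It uses a marked Poisson representation of the busy periods, a sample path coupling with an infinite-server queue, and a rigidity property of the fluid limits.

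**Contents.** 1. Introduction. 2. Stochastic Model. 3. Local Equilibrium. 4. The Fast Process. 5. The Slow Process.

## 1. Introduction

A dispatcher receives a Poisson flow of jobs with rate $\lambda_N N$ and assigns each of them at once to one of $N$ servers. The service times are i.i.d. copies of a variable $\sigma$ with mean $1$. Under *Join-the-Idle-Queue* (JIQ), a job goes to an idle server if there is one, and to a uniformly chosen server otherwise. See Lu et al. [10].

We consider the critical scaling $N(1-\lambda_N)\to\alpha\in(0,\infty)$, the *non-degenerate slowdown* regime of Atar [1]. The question is how the equilibrium of a large system depends on the law of $\sigma$.

### 1.1. Load Balancing with General Service Times

Below the critical load, the main issue is whether waiting vanishes. For JIQ, Stolyar [14] proves that it does when the hazard rate of $\sigma$ is decreasing. Foss and Stolyar [3] prove it for general service times and loads below $1/2$. Liu, Gong and Ying [9] ask in which sense policies of this type are insensitive to the service distribution. They prove that waiting vanishes for Coxian service times and finite buffers, when the spare capacity is $N^\gamma$ with $\gamma>1/2$.

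At the critical load, waiting does not vanish and the various policies have different limits. Gupta and Walton [5] derive the diffusion approximation of JIQ in this regime for exponential service times. You [15] recently obtained stationary limits and mean delays for a large class of policies giving priority to idle servers, JIQ included, in the Markovian queue-length model. A Bessel process with drift also appears in the work of Zhao, Banerjee and Mukherjee [16] on Join-the-Shortest-Queue with exponential service times.

To our knowledge, the critical limit of JIQ has not been established for non-exponential service times. Theorem 2 gives it when $\sigma$ has a density and a finite variance. The variance condition cannot be dropped, since without it the mean workload is infinite. Distributions without a density, such as constant service times, are not covered.

### 1.2. The Three Time Scales

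The following picture is informal. Let $m=\mathbb E(\sigma^2)/2$, and let $p$ be the current fraction of time during which no server is idle.

1. **Time scale $1$.** A busy server receives jobs at rate $p$, and a server that becomes idle restarts almost at once. A typical server is thus an $M/G/1$ queue with load $p$, conditioned to be busy. Its mean workload is $m(1+Y)$, where $Y=p/(1-p)$.
2. **Time scale $1/N$.** The number of idle servers is $O(1)$. It is an $M/M/1$ queue with load $1-p$ and mean $1/Y$.
3. **Time scale $N$.** The drift of the total workload is the number of idle servers minus $\alpha$. Hence, for a Brownian motion $B$,
$$m\,dY(t)=\Big(\frac1{Y(t)}-\alpha\Big)dt+\sqrt{2m}\,dB(t).\tag{1}$$

The law of $\sigma$ affects only the speed of (1), and not its invariant distribution.

### 1.3. Averaging and Infinite-Server Couplings

The classical approach to averaging, see Kurtz [8] and Hunt and Kurtz [6], works with occupation measures. In their analysis of a chemical reaction network, Fromion, Robert and Zaherddine [4] also need to show that each coordinate keeps its order of magnitude along *sample paths*. They dominate the system, while it stays in a suitable region, by decoupled infinite-server queues, and then use the stability of the limiting dynamics. They identify the law of their fast process with a marked Poisson process.

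We apply this method with whole busy periods as the customers of the infinite-server queue. The domination of one busy period by an $M/G/1$ busy period is already used in [3]. Three further difficulties arise.

1. The fluid limits are infinite-dimensional and could oscillate. We prove that they do not. The argument begins with a renewal equation of the type used by Reed [11]. It ends with a fixed point equation for a time-dependent $M/G/1$ queue, in the spirit of Rybko and Shlosman [13].
2. The fast process is not Markovian, and it enters the drift through an unbounded function. Its law and its tails are obtained from the marks.
3. A few servers may hold a large part of the work, so the coupling gives only a lower bound on $Y$. The exact value of the mean number of idle servers shows that this bound is sharp.

### 1.4. Organization of the Paper

Section 2 defines the model and states the results. Sections 3, 4 and 5 treat the time scales $1$, $1/N$ and $N$ respectively. The main theorem is proved in Section 5.2.

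## 2. Stochastic Model

### 2.1. Notations and Scaling Conditions

Throughout the paper we assume that
$$\sigma\text{ has a density }f,\qquad \mathbb E\sigma=1,\qquad m=\tfrac12\mathbb E\sigma^2<\infty,\qquad \alpha_N:=N(1-\lambda_N)\to\alpha\in(0,\infty).\tag{2}$$
We write $\bar F(a)=\mathbb P(\sigma>a)$. The letter $C$ denotes constants that do not depend on $N$.

Let $Z$ be the total count of a counting process, or a sum of adapted indicators, and let $\hat Z$ be its total compensator. Bernstein's inequality states that
$$\mathbb P(Z\ge a+b,\ \hat Z\le a)\le \exp\big(-b^2/(2(a+b))\big).\tag{3}$$

### 2.2. A Markovian Representation

Let $W_i(t)$ be the workload of server $i$, let $w_N(t)=N^{-1}\sum_iW_i(t)$, and let $I(t)$ be the number of idle servers. Ties between idle servers are broken uniformly. The vector $(W_i(t))$ is a Markov process, which is the same for all work-conserving disciplines. It is positive Harris recurrent when $\lambda_N<1$, see Section 2 of [3].

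**Proposition 1.** *In equilibrium, $\mathbb Ew_N<\infty$ and*
$$\mathbb EI=\alpha_N,\qquad \mathbb E(w_N;\,I>0)\le m.\tag{4}$$
*Moreover, for $K>0$ and an independent $\sigma$,*
$$\alpha_N\mathbb E(w_N-K)^+\le \mathbb E\big((w_N-K)^+I\big)+\mathbb E(\sigma^2;\,w_N+\sigma/N>K).\tag{5}$$

*Proof.* The increment of a Lipschitz $C^1$ function of the state is integrable and is a difference of two variables with the same law. It therefore has mean zero, and so does the generator applied to the function. The function $w_N$ gives $\mathbb EI=\alpha_N$.

Take $\sum_i\psi(W_i)$ with $\psi'(x)=x\wedge M$. Its generator is at most
$$\lambda_NNm-(1-\lambda_N+\lambda_N1_{\{I>0\}})\sum_i W_i\wedge M .$$
Letting $M\to\infty$ gives $\mathbb Ew_N<\infty$ and the inequality in (4). In the same way, $\psi(w_N)$ with $\psi'(x)=(x-K)^+\wedge M$ gives (5). ∎

### 2.3. Busy Periods as Marks of a Poisson Process

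A *mark* $\omega$ consists of i.i.d. service times $(\sigma_k)_{k\ge0}$ and of the points $e_1<e_2<\cdots$ of an independent Poisson process with rate $1$. Its law is denoted by $\mathbb Q$, and
$$S_k=\sigma_0+\dots+\sigma_{k-1},\qquad X(v)=\sum_{k\ge1}\sigma_k1_{\{e_k\le v\}}.$$
Let $\mathcal P$ be a Poisson process of points $(s,\omega)$, $s\in\mathbb R$, with intensity $\lambda_NN\,ds\otimes\mathbb Q$. The *clock* is
$$A(t)=\lambda_N\int_0^t1_{\{I(s)=0\}}\,ds,\qquad A(t)=0\text{ for }t\le0 .$$

A point $(s,\omega)$ with $s>0$ is *accepted* if $I(s-)>0$, and is ignored otherwise. An accepted point opens a busy period at an idle server. The workload of this server is
$$\sigma_0+X(A(t)-A(s))-(t-s)$$
until it vanishes. The duration of the busy period is therefore
$$\text{the first }S_k,\ k\ge1,\text{ such that }e_k>A(s+S_k)-A(s).\tag{6}$$
Each initially busy server receives an independent mark, with $\sigma_0$ replaced by its workload. Under JIQ a busy server receives jobs at rate $\lambda_N1_{\{I=0\}}$, so this construction has the correct law. We denote by $\mathcal G_t$ the $\sigma$-field generated by the initial state, the initial marks and the points of $\mathcal P$ up to time $t$.

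For $p\in[0,1]$, let $D_p$ be the first $S_k$ with $e_k>pS_k$. This is the busy period of an $M/G/1$ queue with load $p$. It is finite and nondecreasing in $p$. For $p<1$ its mean is $1/(1-p)$, and
$$\langle\nu_p,g\rangle=(1-p)\,\mathbb E\int_0^{D_p}g(\sigma_0+X(pa)-a)\,da$$
defines the stationary law of the workload conditioned to be positive. By the Pollaczek–Khinchine formula, $\nu_p$ has mean $m/(1-p)$. By monotonicity in $p$, the family $(\nu_p)_{p\le c}$ is uniformly integrable for each $c<1$.

The slow variable is the continuous process $Y_N$ defined by
$$p_N(t)=A(t)-A(t-1),\qquad Y_N(t)=\frac{p_N(t)}{1-p_N(t)} .$$

### 2.4. The Main Results

Up to a linear time change, (1) defines a two-dimensional Bessel process with a constant negative drift. We use the following standard facts, see Chapter XI of [12] and Girsanov's theorem. From each starting point in $[0,\infty)$, Equation (1) has a unique nonnegative solution. This solution is positive for $t>0$, and it converges in law to the invariant distribution
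$$\pi_\alpha(dy)=\alpha^2ye^{-\alpha y}\,dy .$$

**Theorem 2.** *Assume (2), and let the system be in equilibrium. Let $(Y(t))$ be the stationary solution of (1), and set $Y=Y(0)$.*

1. *The process $(w_N(Nt))$ converges in distribution to $(m(1+Y(t)))$, uniformly on compact sets.*
2. *The pair $(w_N(0),I(0))$ converges in distribution to $(m(1+Y),I_\infty)$, where*
$$\mathbb P(I_\infty=k\mid Y)=\frac{Y}{(1+Y)^{k+1}},\qquad k\ge0 .$$
3. *The mean $\mathbb Ew_N(0)$ converges to $m(1+2/\alpha)$.*

**Corollary 3.** *Under the same assumptions, the following hold.*

1. *The probability that a job finds no idle server converges to $\int_0^\infty \alpha^2y^2e^{-\alpha y}(1+y)^{-1}dy$.*
2. *Under processor sharing, the probability that a given server has $k\ge1$ jobs converges to $\int_0^\infty \alpha^2y^{k}e^{-\alpha y}(1+y)^{-k}dy$.*
3. *Under FIFO, the waiting time converges in distribution to that of a stationary $M/G/1$ queue with random load $Y/(1+Y)$. Its mean converges to $\mathbb E(\sigma^2)/\alpha$.*

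The first two limits do not depend on the law of $\sigma$. For comparison with the third, a single FIFO server of speed $N$ has limiting mean waiting time $\mathbb E(\sigma^2)/(2\alpha)$.

### 2.5. The $M/G/\infty$ Process

The next estimate plays the role of the sample path bounds for $M/M/\infty$ queues in [4]. It covers a time interval of order $N$ with only a second moment.

**Proposition 4.** *Let $(s_j,D_j)$ be a Poisson process on $\mathbb R_+$ with rate at most $N$ and i.i.d. nonnegative marks. Let $\varepsilon_M=\mathbb E(D^2;D>M)<\infty$. Then, for $T,\eta>0$,*
$$\mathbb P\Big(\sup_{t\le NT}\frac1N\sum_jD_j1_{\{D_j>M,\ s_j\le t<s_j+D_j\}}\ge\varepsilon_M+2\eta\Big)\le\frac{2T\varepsilon_M}{\eta^2}.$$

*Proof.* The sum has mean at most $N\varepsilon_M$. It is the difference of the sums of $D_j1_{\{D_j>M\}}$ over $\{s_j\le t\}$ and over $\{s_j+D_j\le t\}$. The points $(s_j+D_j,D_j)$ also form a Poisson process, so both sums have independent increments. Their variances at time $NT$ are at most $N^2T\varepsilon_M$. Kolmogorov's inequality, applied to each of them, gives the result. ∎

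## 3. Local Equilibrium

Until Section 5.2, **the initial states are arbitrary**. The sequence $(t_N)$ satisfies $t_N\to\infty$ and $t_N/N\to0$.

### 3.1. A Time-Dependent $M/G/1$ Queue

For a measurable $u:\mathbb R\to[0,1]$, consider Poisson arrivals with intensity $u$ and service times distributed as $\sigma$. Set
$$V^u(t)=\sup_{s\le t}\big(\text{work arriving in }[s,t]-(t-s)\big),\qquad \Gamma u(t)=\mathbb P(V^u(t)>0).$$
The map $\Gamma$ is monotone and fixes the constants $c<1$. It satisfies $|\Gamma u(t)-\Gamma v(t)|\le\int_{-\infty}^t|u-v|$.

**Proposition 5.** *Let $p:\mathbb R\to[0,1]$ be measurable. Let $p^*$ be the supremum of the $c$ such that $\{t<0:p(t)\ge c\}$ has infinite measure.*

1. *If $p\ge\Gamma p$ a.e., then $p\ge p^*$ a.e.*
2. *If $p=\Gamma p$ a.e., then $p=p^*$ a.e.*

*Proof.* Fix $0<c<p^*$, and set $u=p\wedge c$ and $\varphi=c-u$. Construct $V^c$ from $V^u$ by adding independent arrivals with intensity $\varphi$. The function $\Delta=\mathbb EV^c-\mathbb EV^u$ takes values in $[0,cm/(1-c)]$. Conservation of work gives
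$$\Delta'=\Gamma u-u\le0,$$
because $\Gamma u\le\Gamma p\wedge c\le u$. In particular $u-\Gamma u$ is integrable.

Choose $a>0$ with $\bar F(a)\ge1/2$. An added job of size larger than $a$ that arrives in $[t-a,t]$ makes $V^c(t)$ positive. Hence, for some $\kappa>0$,
$$\varphi(t)+(u-\Gamma u)(t)=\mathbb P(V^u(t)=0<V^c(t))\ge(1-c)\Big(1-e^{-\frac12\int_{t-a}^t\varphi}\Big)\ge\kappa\int_{t-a}^t\varphi .$$
We iterate this inequality. For each $L$, a finite sum of convolution powers of $1_{[0,a]}$ is bounded away from zero on $[0,L]$. We obtain
$$\int_{t-L}^t\varphi\le C_L\varphi(t)+h_L(t),$$
with $h_L$ integrable. The function $\varphi$ vanishes on a subset of $\mathbb R_-$ of infinite measure, so $\liminf_{t\to-\infty}\int_{t-L}^t\varphi=0$.

If $V^c$ vanishes somewhere in $[t-L,t]$, then $V^c(t)-V^u(t)$ is at most the work added in this interval. Therefore
$$\Delta(t)\le\int_{t-L}^t\varphi+\mathbb E\big(V^c(0);\ V^c>0\text{ on }[-L,0]\big).$$
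Letting $t\to-\infty$ and then $L\to\infty$ gives $\Delta(-\infty)=0$, hence $\Delta\equiv0$. Thus $\Gamma u=c$, and $u=\Gamma u=c$ a.e. This proves (1).

For (2), we may assume that $p^*<1$. For $c\in(p^*,1)$ the function $(p-c)^+$ is integrable on $\mathbb R_-$, and
$$(p(t)-c)^+\le\Gamma p(t)-\Gamma(p\wedge c)(t)\le\int_{-\infty}^t(p-c)^+ .$$
So the essential upper limit of $p$ at $-\infty$ is at most $p^*$. Consequently $(p-c)^+$ vanishes near $-\infty$, and then everywhere by Gronwall's lemma. ∎

### 3.2. Fluid Limits

Let
$$\chi(v,L)=\sup_x\mathbb P\big(X(v')\in[x,x+L]\text{ for some }v'\in[v,v+1]\big).$$
The central limit theorem shows that $\chi(v,L)\to0$ as $v\to\infty$. Let $O(j,k,L)$ be the set of servers that are busy throughout $[j-k,j]$ and satisfy $W_i(j)\le L$.

Fix a countable convergence-determining class of bounded continuous functions $g(s,\omega)$ with bounded support in $s$. There are events $\Omega_N$ with $\mathbb P(\Omega_N)\to1$ on which the following properties hold, for all integers $0\le j\le N^2$, all such $g$, and all integers $k\le j$ and $L$. The error terms are deterministic and do not depend on $j$.

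* **(E1)** At most $2N$ jobs arrive in $[j,j+1]$, and
$$\frac1N\sum_{(s,\omega)\text{ accepted}}g(s-j,\omega)=\int_0^\infty1_{\{I(s)>0\}}\langle\mathbb Q,g(s-j,\cdot)\rangle\,ds+o(1).$$
* **(E2)** $|O(j,k,L)|\le N\chi(\lfloor A(j)-A(j-k)\rfloor,L)+o(N)$.
* **(E3)** During $[j,j+1]$, the current busy periods of the servers of $O(j,k,L)$ receive at most $|O(j,k,L)|+o(N)$ jobs.

Indeed, for a fixed tolerance each property fails with exponentially small probability. For (E1) and (E3) this is the exponential martingale inequality. For (E2), condition on the history of the workloads up to time $j-k$. The future inputs $X_i$ of the busy servers, read on the clock $A$, are independent copies of $X$. A server that stays busy satisfies
$$W_i(j)=W_i(j-k)+X_i(A(j)-A(j-k))-k .$$
Hoeffding's inequality applies for each of the finitely many possible values of $\lfloor A(j)-A(j-k)\rfloor$. A union bound in $j$ and a diagonal argument give $\Omega_N$.

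**Theorem 6 (Local equilibrium).** *The following convergences are uniform on $\Omega_N$ and in $t\in[t_N,N^2/2]$.*

1. *For each $L$, $\ \sup_{|a|\le L}|A(t+a)-A(t)-p_N(t)a|\to0$.*
2. *For $c<1$ and $g$ bounded and continuous, $N^{-1}\sum_ig(W_i(t))-\langle\nu_{p_N(t)},g\rangle\to0$ on $\{p_N(t)\le c\}$.*

*Proof.* Take sample points in $\Omega_N$ and times in $[t_N,N^2/2]$. Move the origin of time to the integer parts of these times. Along a subsequence, $A(t)-A(0)$ converges locally uniformly on $\mathbb R$ to $\int_0^tp$, for a measurable $p:\mathbb R\to[0,1]$. By (E1), the empirical measure of the accepted points converges to
$$\mu=(1-p(s))\,ds\otimes\mathbb Q .$$

Whether a busy period covers a given time, and its workload at that time, are determined by finitely many comparisons as in (6). Equality in one of them is a $\mu$-null event. The continuous mapping theorem therefore applies to the busy periods opened in any bounded interval.

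It suffices to show that $p$ is a.e. constant. Assertion (1) then follows. So does (2): if $p<1$, the busy periods described by $\mu$ account for a fraction $(1-p)\mathbb ED_p=1$ of the servers.

**Step 1: Old busy periods.** By Helly's theorem we may assume that, for each $k$ and $t\ge-k$, the fraction of servers busy throughout $[-k,t]$ converges. Let $\theta(t)$ be the decreasing limit of these limits as $k\to\infty$. The function $\theta$ is nonincreasing, and $I(t)/N$ converges to
$$i(t)=1-\theta(t)-b(t),$$
where $b(t)$ is the $\mu$-mass of the busy periods covering $t$. Since $\int I\,dA=0$, we have $ip=0$ a.e.

We claim that $\theta$ is constant. If $\int_{-\infty}^0p=\infty$, then (E2) with $L=1$ gives $\theta(j)=\theta(j+1)$ for all integers $j$. Otherwise
$$b(t)\ge\int_0^\infty(1-p(t-a))\bar F(a)\,da\longrightarrow1\quad\text{as }t\to-\infty,$$
so that $\theta\equiv0$.

**Step 2: No idleness.** Serve the jobs of each limiting busy period in FIFO order. Let $d_j(t)$ be the rate, under $\mu$, of the service starts that leave $j$ jobs waiting. Let $c_j(t)$ be the rate of the completions at which $j$ jobs are waiting. These rates exist because the instants have the form $s+S_k$ and $\mu\le ds\otimes\mathbb Q$. If $\mathcal N$ is a Poisson process with intensity $p$, then a.e.
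$$d_j=c_{j+1}+(1-p)1_{\{j=0\}},\qquad c_j(t)=\sum_{l\le j}\int_0^\infty f(a)\,d_l(t-a)\,\mathbb P(\mathcal N(t-a,t]=j-l)\,da.\tag{7}$$

Let $d=\sum_jd_j$ and $y(t)=\int_0^t(1-\theta-d)$. Since $\bar F*d=b\le1$, we have $|y(t)-y(s)|\le C(1+|t-s|)$. Set $\bar y=\bar F*y$. The difference $y-\bar y$ is bounded because $m<\infty$, and
$$\bar y'=i=y-f*y\ge0 .$$
In particular $i$ is continuous. Almost everywhere on $\{i>0\}$ we have $p=0$, hence $d\ge1$ and $y'\le0$.

Let $\ell=\bar y(-\infty)\in[-\infty,\infty)$. We show that $y(t)\to\ell$ as $t\to-\infty$. This is clear if $\ell=-\infty$. Otherwise, $y$ is bounded and $i$ is integrable on $\mathbb R_-$. The function $y(t)-t$ is nonincreasing, so any sequence of translates of $y$ towards $-\infty$ has a pointwise limit point $z$. It is bounded and satisfies $z=f*z$ a.e. The Choquet–Deny theorem [2] states that the bounded solutions of this equation are a.e. constant. As $z(t)-t$ is monotone, $z$ is constant everywhere. The relation $\bar y=\bar F*y$ gives $z=\ell$.

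Suppose that $y$ takes a value larger than $\ell$, and let $t$ be the first time it takes that value. Then $y<y(t)$ on $(-\infty,t)$, so $i(t)>0$. Hence $y$ is nonincreasing near $t$, a contradiction. Thus $y\le\ell\le\bar y$, which forces $y\equiv\ell$. With (7) we obtain, a.e.,
$$d=\sum_jc_j=1-\theta,\qquad c_0=1-p .$$

**Step 3: The fixed point equation.** If $\theta=1$, then $p=1$ a.e. Assume that $\theta<1$, and let $\zeta_t$ have the law $(c_j(t)/(1-\theta))_{j\ge0}$. Relation (7) says that $\zeta_t$ is distributed as $(\zeta_{t-\sigma}-1)^++\mathcal N(t-\sigma,t]$. After $k$ iterations, for a.e. $t$,
$$\frac{1-p(t)}{1-\theta}=\mathbb P\big(\mathcal N(t-S_l,t]<l\text{ for }1\le l\le k,\ \ \zeta_{t-S_k}+\mathcal N(t-S_k,t]\le k\big).\tag{8}$$
Give the size $\sigma_{l-1}$ to the $l$-th point of $\mathcal N$ before $t$. The event that $\mathcal N(t-S_l,t]<l$ for all $l\ge1$ is then $\{V^p(t)=0\}$. Hence
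$$1-p\le(1-\theta)(1-\Gamma p).\tag{9}$$
In particular $p\ge\Gamma p$, and Proposition 5 gives $p\ge p^*$. This settles the case $p^*=1$.

If $p^*<1$, Relation (9) gives $p\ge p^*+\theta(1-p^*)$, so that $\theta=0$. Take $c\in(p^*,1)$. Then $\int_s^tp\le c(t-s)+C$ for $s\le t\le0$. The variable $k^*=\min\{k\ge1:e_k>cS_k+C\}$ is integrable, as a passage time of a random walk with positive drift. If the $k$-th completion of a busy period occurs before time $0$ with more than $M$ jobs waiting, then $k^*>k+M$. Thus, for a.e. $t\le0$,
$$\mathbb P(\zeta_t>M)\le\sum_k\mathbb P(k^*>k+M),$$
and these laws are tight. Since $\mathcal N(t-S_k,t]-k\to-\infty$, the last condition in (8) holds with probability tending to $1$. Therefore $p=\Gamma p$ a.e., and $p$ is constant by Proposition 5. ∎

## 4. The Fast Process

Let $\mathcal E[s,t]$ be the number of busy periods ending in $[s,t]$, and $\mathcal P[s,t]$ the number of points of $\mathcal P$ in this interval. The process $I$ increases at the points of $\mathcal E$. When it is positive, it decreases at the points of $\mathcal P$. For an integer $r$, it follows that
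$$J_r(t):=(r+1)\wedge\max_{t-r/N\le s\le t}\big(\mathcal E[s,t]-\mathcal P[s,t]\big)^+\le I(t).$$

Let $J_r^p$ be the same functional of two independent Poisson processes with rates $1-p$ and $1$ on an interval of length $r$. As $r\to\infty$ it increases to the stationary length of an $M/M/1$ queue. This limit has law $(p(1-p)^k)_{k\ge0}$ and mean $(1-p)/p$, and is infinite when $p=0$.

For $L>0$ and $\delta\in\mathbb R$, define
$$\mathcal D_p^\delta(\omega)=\{S_k\le L:\ e_l\le pS_l+\delta\text{ for }1\le l<k,\ \ e_k>pS_k-\delta\}.$$
Let $\delta>0$, and suppose that $|A(s+a)-A(s)-pa|\le\delta$ for $0\le a\le L$. By (6), if the duration of the busy period $(s,\omega)$ is at most $L$, it belongs to $\mathcal D_p^\delta(\omega)$. If $\mathcal D_p^{-\delta}(\omega)$ is nonempty, its only element is that duration.

The mean measure of $\mathcal D_p^\delta$ has a density $\gamma_p^\delta$. By dominated convergence, $p\mapsto\gamma_p^\delta$ is continuous in $L^1$. Let $U(L)=\sum_{k\ge1}\mathbb P(S_k\le L)$. The mean number of $k$ with $S_k\le L$ and $|e_k-pS_k|\le\delta$ is at most $2\delta U(L)$. Hence, for $\delta>0$,
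$$\|\gamma_p^{\delta}\|_1\le1+2\delta U(L),\qquad 1-\|\gamma_p^{-\delta}\|_1=\mathbb P(\mathcal D_p^{-\delta}=\emptyset)\le\mathbb P(D_1>L)+2\delta U(L).\tag{10}$$
For fixed $L$ and $\delta$, the densities $\gamma_p^{\pm\delta}$ form a compact subset of $L^1$. Theorem 6(1) and approximation by step functions give
$$\lambda_N\int1_{\{I(s)>0\}}\gamma_p^{\pm\delta}(t'-s)\,ds=(1-p_N(t))\|\gamma_p^{\pm\delta}\|_1+o(1),\tag{11}$$
uniformly on $\Omega_N$, in $p$, in $t\in[t_N,N^2/2]$ and in $t'\in[t-1,t]$.

### 4.1. The Occupation Measure

**Proposition 7.** *Let $G$ be bounded and continuous on $\mathbb N\times[0,1]$, and let $\bar G_r(p)=\mathbb EG(J_r^p,p)$. Then, in probability,*
$$\sup_{b\le NT}\frac1N\Big|\int_0^b\big(G(J_r(t),p_N(t))-\bar G_r(p_N(t))\big)dt\Big|\to0 .$$

*Proof.* The integrand is bounded, so it suffices to treat the integral over $[t_N,NT]$ for each fixed $T$. Fix $L$ and $\delta>0$, and set $\beta=\mathbb P(D_1>L)+4\delta U(L)$.

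For a time $t$, let $p=p_N(t-L-1)$. Consider the *predicted endings* $s+\mathcal D_p^{-\delta}(\omega)$ of the accepted points with $t-L-1<s<t-r/N$. Define $\hat J(t)$ as $J_r(t)$, with the predicted endings in place of $\mathcal E$. This variable is $\mathcal G_t$-measurable.

Apply the map $t'\mapsto N(t-t')$ to the predicted endings and to the points of $\mathcal P$ that lie in $[t-r/N,t]$. This gives two point processes $\xi_1,\xi_2$ on $[0,r]$. For continuous $g_1,g_2\ge0$, the exponential martingale of $\mathcal P$ gives
$$\mathbb E\Big(\exp\Big(-\xi_1(g_1)-\xi_2(g_2)+\int_0^r\big[(1-e^{-g_1})\rho_N+(1-e^{-g_2})\lambda_N\big]dx\Big)\,\Big|\,\mathcal G_{t-L-1}\Big)=1,$$
where
$$\rho_N(x)=\lambda_N\int_{s<t-r/N}1_{\{I(s)>0\}}\gamma_p^{-\delta}(t-x/N-s)\,ds\le1 .$$
By (11), $\rho_N=(1-p)\|\gamma_p^{-\delta}\|_1+o(1)$ on $\Omega_N$, and the leading term is $\mathcal G_{t-L-1}$-measurable. Conditionally on $\mathcal G_{t-L-1}$, the processes $\xi_1$ and $\xi_2$ are thus asymptotically independent and Poisson, with rates $(1-p)\|\gamma_p^{-\delta}\|_1$ and $1$. With (10) we get, uniformly in $t$,
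$$\mathbb E\big|\mathbb E(G(\hat J(t),p)\mid\mathcal G_{t-L-1})-\bar G_r(p)\big|\le2r\beta\|G\|_\infty+o(1).$$

The variables $G(\hat J(t),p)-\mathbb E(G(\hat J(t),p)\mid\mathcal G_{t-L-1})$ are bounded, and they are orthogonal at times more than $L+1$ apart. Their integral over $[t_N,NT]$ is therefore $O(\sqrt N)$ in $L^2$.

It remains to compare $\hat J$ with $J_r$. Call a busy period *irregular* if it is present initially, or is opened before $t_N$, or has $\sigma_0\le r/N$, or has $\mathcal D^{-2\delta}_{p_N(s)}(\omega)=\emptyset$. The mean number of irregular busy periods up to time $NT$ is at most $(\beta T+o(1))N^2$. On $\Omega_N$ and for $N$ large, Theorem 6(1) shows that $J_r(t)=\hat J(t)$ unless an irregular busy period ends in $[t-r/N,t]$. The mean measure of the set of such times is at most $(r\beta T+o(1))N$.

Finally, $p-p_N(t)\to0$ uniformly on $\Omega_N$, and $\beta$ can be made arbitrarily small. ∎

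### 4.2. Cumulative Idleness

In what follows, $o_P(1)$ denotes a variable that tends to $0$ in probability and does not depend on $a$ and $b$.

**Theorem 8 (Averaging).** *Fix $T,K>0$. For all $t_N\le a\le b\le NT$,*
$$\frac1N\int_a^bI\ge\frac1N\int_a^b\Big(\frac1{Y_N}\wedge K\Big)-o_P(1).\tag{12}$$
*If moreover $Y_N\ge1/K$ on $[a,b]$, then*
$$\frac1N\int_a^bI\le\frac1N\int_a^b\frac1{Y_N}+o_P(1).\tag{13}$$

*Proof.* By Dini's theorem, $K\wedge\mathbb EJ_r^p$ converges to $K\wedge((1-p)/p)$ uniformly on $[0,1]$. Hence (12) follows from Proposition 7 and $I\ge J_r$. For (13) we must control the long excursions of $I$. Set $\varepsilon=1/(1+K)$, so that $p_N\ge\varepsilon$ on $[a,b]$.

**Step 1: Candidates for the endings.** Independently, label each job that does not open a busy period as *smooth* with probability $(f\wedge1)(\sigma)/f(\sigma)$. The size of a smooth job has a bounded density. A *leader* is a job that is smooth or opens a busy period.

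In its mark, a leader is followed by $n$ non-smooth jobs, and then by a smooth job at clock distance $E$. The pair $(n,E)$ is independent of the size of the leader, and $h(x)=\mathbb E(1+n;\,E>x)$ decays exponentially.

Suppose that a leader of size $\sigma$ arrives at time $s$ and finds a workload $v$. Its *candidates* are the $n+1$ instants obtained by adding to $s+v+\sigma$ the partial sums of the sizes of its followers. A busy period ends at a candidate $t'$ of its last leader, and $A(t')-A(s)<E$.

Fix $t\in[t_N,NT]$, constants $L>L_0+2$ and $\delta>0$, and let $p=p_N(t-L-1)$. For an integer $x\ge1$, let $T_x=[t-(x\wedge N)/N,\,t]$. Let $n_t(x)$ be the total number of objects of the following four kinds:

* (i) accepted points $(s,\omega)$ such that $s+\mathcal D_p^\delta(\omega)$ meets $T_x$;
* (ii) opening leaders with a candidate in $T_x$ and $E>\varepsilon(L_0-2)$;
* (iii) smooth leaders with a candidate in $T_x$, arrival time $s\le t-L_0$, and $E>\varepsilon(t-s-2)$;
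* (iv) smooth leaders with a candidate in $T_x$ that arrive at a time $s>t-L_0$, at a server that is busy throughout $[t-L,s]$ and has workload at most $L_0$.

Work on $\Omega_N$ with $N$ large, and let $t\in[a,b]$. Every busy period that is opened after $a$ and ends in $T_x$ is counted in $n_t(x)$. If it lasts at most $L$, it is of kind (i). Otherwise its last leader is of one of the other kinds, because $A(t')-A(s)\ge\varepsilon\lfloor t'-s\rfloor$ for $a\le s\le t'\le b$.

**Step 2: Compensators.** We bound the compensator of each count on $\Omega_N\cap\{p_N(t)\ge\varepsilon\}$.

For (i), Relations (10) and (11) give the bound $x(1-\varepsilon+2\delta U(L)+o(1))$. The count (ii) is dominated by a Poisson variable with mean $x\,h(\varepsilon(L_0-2))$, by translation invariance of the intensity of $\mathcal P$.

For (iii) and (iv), reveal the leaders in order of arrival, each with its size, its followers and its variable $E$. These data are independent of what was revealed before. Given its followers and $E$, each candidate of a smooth leader falls in $T_x$ with probability at most $Cx/N$. By (E1), the compensator of (iii) is at most
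$$Cx\sum_{k\ge L_0-1}h(\varepsilon(k-2)).$$
The compensator of (iv) is at most $Cx/N$ times the number of jobs that meet its conditions on the arrival time and on the server. By (E2), (E3) and Theorem 6(1), this number is an arbitrarily small multiple of $N$ when $L_0$ is fixed, $L$ is large and $N\to\infty$.

Choose $L_0$, then $L$, then $\delta$, so that the four bounds add up to at most $(1-3\varepsilon/4)x$. Let $R(t)$ be the largest $x$ for which
$$n_t(x)\le(1-\varepsilon/2)x\le\mathcal P[t-(x-1)/N,\,t]$$
fails. By (3) and the lower tail bound for Poisson variables, there is $\kappa>0$ such that, for $N$ large,
$$\mathbb P\big(R(t)\ge x,\ \Omega_N,\ p_N(t)\ge\varepsilon\big)\le Ce^{-\kappa x}.\tag{14}$$

**Step 3: Excursions.** By Theorem 6(1) there are $\eta_N\to0$ such that, on $\Omega_N$, the process $I$ vanishes somewhere in $[t-\eta_N,t]$ for each $t\in[a,b]$. Let $Z(t)$ be the number of busy periods opened before $a$ that end in $[t-\eta_N,t]$. By (E1), $\int_a^bZ\le CN\eta_N$.

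Suppose that $I(t)>0$. Let $s$ be the beginning of the current excursion of $I$, and let $x=\lfloor N(t-s)\rfloor+1$. Then
$$I(t)=\mathcal E[s,t]-\mathcal P[s,t]\le Z(t)+n_t(x)-\mathcal P[t-(x-1)/N,\,t].$$
If $x>R(t)$, this gives $I(t)\le Z(t)$. If $x\le R(t)$, it gives $I(t)\le Z(t)+R(t)+1$, and the excursion began after $t-R(t)/N$. In all cases,
$$I(t)\le J_r(t)+Z(t)+(R(t)+1)1_{\{R(t)>r,\ p_N(t)\ge\varepsilon\}} .$$
Integrate over $[a,b]$. For the first term, use Proposition 7 and $\mathbb EJ_r^p\le(1-p)/p$. By (14), the integral of the last term over $[t_N,NT]$ has mean at most $CNe^{-\kappa r/2}$ on $\Omega_N$. Letting $r\to\infty$ proves (13). ∎

## 5. The Slow Process

Set $\Lambda_N(t)=N^{-1}\int_0^{Nt}I$ and $\bar Y_N(t)=Y_N(Nt)$. Let $NM_N(t)$ be the work arriving in $(0,Nt]$ minus its mean. Conservation of work reads
$$w_N(Nt)=w_N(0)+\Lambda_N(t)-\alpha_Nt+M_N(t).\tag{15}$$
By Donsker's theorem, $M_N$ converges in distribution to $\sqrt{2m}\,B$. It is independent of the history up to time $0$.

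### 5.1. Coupling and Comparison

The difference $H_N=w_N-m(1+Y_N)$ is the work that the local equilibrium does not account for. We show that it cannot increase while $Y_N$ stays bounded.

**Proposition 9.** *Fix $T>0$ and $c<1$. For all $t_N\le a\le b\le NT$ such that $p_N\le c$ on $[a,b]$, we have $H_N(b)\le H_N(a)+o_P(1)$.*

*Proof.* **Step 1: Coupling.** Attach an auxiliary workload $\widetilde W_i$ to server $i$. It starts from $0$, receives the same jobs as $W_i$ and is served at rate $1$, but it is set to $0$ whenever $p_N>c$. Then $\widetilde W_i\le W_i$. For $[a,b]$ as in the statement, the reflection formula gives
$$W_i(b)\le W_i(a)+\widetilde W_i(b).\tag{16}$$

The statement concerns only the law of the workloads, so we may use another construction of $(W,\widetilde W)$. Take a marked Poisson process with rate $\lambda_NN$. If $I>0$, a point sends its job $\sigma_0$ to an idle server. If $I=0$, it selects a uniform server $i$, and sends its job there only if $\widetilde W_i=0$. While $\widetilde W_i>0$, server $i$ receives its jobs from the mark that opened the auxiliary busy period, read on the clock $A$. Every server then has the correct arrival rate.

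During an auxiliary busy period opened at $s$, we have $A(t)-A(s)\le c(t-s)+1$. Its duration and its workload are therefore at most
$$D=\inf\{x\ge0:\sigma_0+X(cx+1)\le x\}.$$
This variable depends only on the mark. It is the emptying time of an $M/G/1$ queue with load $c$ and a square integrable initial workload, so $\mathbb ED^2<\infty$. By Proposition 4,
$$\sup_{t\le NT}\frac1N\sum_i\widetilde W_i(t)1_{\{\widetilde W_i(t)>M_0\}}$$
tends to $0$ in probability as $M_0\to\infty$, uniformly in $N$.

**Step 2: Truncation.** By (16),
$$(W_i(b)-M)^+-(W_i(a)-M)^+\le\widetilde W_i(b)1_{\{\widetilde W_i(b)>M_0\}}+\frac{M_0}{M}\,(W_i(b)\wedge M).$$
Let $\eta>0$. By Theorem 6(2) and the uniform integrability of $(\nu_p)_{p\le c}$, the following holds for $M$ large, with probability tending to $1$. At all times of $[t_N,NT]$ at which $p_N\le c$, the quantity $N^{-1}\sum_iW_i\wedge M$ is within $\eta$ of $m(1+Y_N)$. Sum the last inequality over $i$, and let $N$, $M$ and $M_0$ tend to infinity in this order. ∎

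Let $s_N=t_N/N$. Relation (15) and Proposition 9 show that, if $s_N\le a\le b\le T$ and $\bar Y_N\le K$ on $[a,b]$, then
$$m(\bar Y_N(b)-\bar Y_N(a))\ge\Lambda_N(b)-\Lambda_N(a)-\alpha(b-a)+M_N(b)-M_N(a)-o_P(1).\tag{17}$$
By Skorokhod's representation, we may assume that $M_N\to\sqrt{2m}\,B$ locally uniformly, almost surely. We may also assume that the errors in (12), (13) and (17) tend to $0$ almost surely, for all integers $K$ and $T$.

**Proposition 10 (Comparison).** *Let $Y$ be a solution of (1) driven by $B$, with $Y(0)\le\liminf\bar Y_N(s_N)$. Then, almost surely, for each $T$,*
$$\liminf_{N\to\infty}\ \inf_{s_N\le t\le T}\big(\bar Y_N(t)-Y(t)\big)\ge0 .$$

*Proof.* Fix $\eta>0$, and suppose that $\bar Y_N(b)<Y(b)-2\eta$ for some $b\in[s_N,T]$. For $N$ large there is a last time $a\in[s_N,b]$ with $\bar Y_N(a)=Y(a)-\eta$. On $[a,b]$ we have $0\le\bar Y_N\le Y-\eta$.

Take an integer $K$ larger than $1/\eta$ and than $\sup_{[0,T]}Y$. Then $\bar Y_N\le K$ and $K\wedge(1/\bar Y_N)\ge1/Y$ on $[a,b]$. Relations (17), (12) and (1) give
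$$\bar Y_N(b)-\bar Y_N(a)\ge Y(b)-Y(a)-o(1),$$
which is impossible for $N$ large. ∎

The proposition always applies to the solution $Y^0$ started from $0$, which is positive on $(0,\infty)$. We use this to obtain bounds that are uniform in the initial state $x$.

**Proposition 11.**

1. *For $N$ large, $\sup_x\mathbb E_x\big(\Lambda_N(2)^4\big)\le C$.*
2. *For each $\eta>0$ there is $K$ such that, for $N$ large and all $x$,*
$$\mathbb E_x\big(\Lambda_N(2)-\Lambda_N(1)\big)\le\eta+\mathbb E_x\int_1^2\Big(\frac1{\bar Y_N}\wedge K\Big)\le2\eta+(1+K)\,\mathbb E_x\int_1^21_{\{I(Nt)>0\}}\,dt .$$

*Proof.* We first show that $\Lambda_N(1)-\Lambda_N(s_N)$ is tight, for any initial states and any admissible $(t_N)$. Let $\tau$ be the first time in $[s_N,1]$ at which $\bar Y_N\ge1$, with $\tau=1$ if there is none. By (17), $\Lambda_N(\tau)-\Lambda_N(s_N)$ stays bounded.

Suppose that $\tau<1$. By (17) and the continuity of $B$, there is a random $\delta>0$ such that, for $N$ large, $\bar Y_N$ cannot go from $1$ down to $1/2$ in a time less than $\delta$. On $[\delta,1]$ we have $\bar Y_N\ge Y^0-o(1)$. So $\bar Y_N$ is bounded away from $0$ on $[\tau,1]$, and (13) bounds $\Lambda_N(1)-\Lambda_N(\tau)$. Tightness follows.

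Now $\Lambda_N(s_N)\le t_N$, and $t_N$ may tend to infinity arbitrarily slowly. Hence there is $C$ such that $\sup_x\mathbb P_x(\Lambda_N(1)>C)\le1/2$ for $N$ large. As in Khas'minskii's lemma, the strong Markov property gives $\sup_x\mathbb P_x(\Lambda_N(1)>kC)\le2^{-k}$. This proves (1).

For (2), take any sequence of initial states. By Proposition 10, the event $\{\inf_{[1,2]}\bar Y_N\ge1/K\}$ has limiting probability at least $\mathbb P(\inf_{[1,2]}Y^0>1/K)$, which is close to $1$ for $K$ large. On this event we use (13). The complement and the error term are controlled by (1). This gives the first inequality.

The second follows from $K\wedge(1/Y_N)\le(1+K)(1-p_N)$ and from
$$\Big|\int_a^b(1-p_N)-\int_a^b1_{\{I>0\}}\Big|\le1+(1-\lambda_N)(b-a).\tag{18}$$
∎

### 5.2. Convergence in Equilibrium

*Proof of Theorem 2.* We start the stationary process at time $-\sqrt N$. The previous results then hold from time $0$ on, that is, with $s_N=0$. The law of $\bar Y_N(t)$ does not depend on $t\ge0$.

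Take any subsequence along which $(\bar Y_N(0),w_N(0))$ converges in distribution in $[0,\infty]^2$, and include this pair in the Skorokhod representation. Let $\pi$ be the limiting law of $\bar Y_N(0)$.

**Step 1: Identification of $\pi$.** By Proposition 10, $\pi$ stochastically dominates the law of $Y^0(t)$ for every $t$. Hence it dominates $\pi_\alpha$.

On the other hand, $\mathbb E(\Lambda_N(2)-\Lambda_N(1))=\alpha_N$ by (4). Proposition 11(2) therefore gives
$$\int_{[0,\infty]}\frac1y\,\pi(dy)\ \ge\ \alpha\ =\ \int_0^\infty\frac1y\,\pi_\alpha(dy).$$
Since $1/y$ is strictly decreasing, these two facts imply that $\pi=\pi_\alpha$.

**Step 2: The process.** Let $Y$ be the solution of (1) started from $\lim\bar Y_N(0)$. It is stationary. By Proposition 10, $(Y(t)-\bar Y_N(t))^+\to0$, while $\bar Y_N(t)$ converges in law to $Y(t)$. Hence $\bar Y_N(t)\to Y(t)$ in probability, for every $t$.

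Proposition 10 also keeps $\bar Y_N$ away from $0$ on compact intervals. By (12) and (13), $\Lambda_N(t)\to\int_0^tds/Y(s)$. By (15),
$$w_N(Nt)-w_N(0)\to m(Y(t)-Y(0)).$$
Both convergences are locally uniform, in probability.

Theorem 6(2) shows that $\lim w_N(0)=m(1+Y(0))+H$ for some $H\in[0,\infty]$. By (18), the measure $1_{\{I(Nt)>0\}}dt$ converges weakly to $dt/(1+Y(t))$. Relation (4) and Fatou's lemma give
$$m\ge\mathbb E\int_0^1\frac{m(1+Y(t))+H}{1+Y(t)}\,dt=m+\mathbb E\int_0^1\frac{H}{1+Y(t)}\,dt .$$
Thus $H=0$. This proves assertion (1), and shows that $H_N(0)\to0$ in probability.

**Step 3: The idle servers.** Let $p=Y/(1+Y)$. By stationarity and Proposition 7, the pair $(J_r(0),p_N(0))$ converges in distribution to $(J_r^p,p)$. Moreover $I(0)\ge J_r(0)$, and
$$\lim_{r\to\infty}\lim_{N\to\infty}\mathbb E\big(I(0)-J_r(0)\big)=\alpha-\mathbb E(1/Y)=0 .$$
Assertion (2) follows.

**Step 4: Uniform integrability.** Set $\phi(t)=(w_N(Nt)-M)^+$. We write $\epsilon(M)$ for any quantity whose upper limit in $N$ tends to $0$ as $M\to\infty$.

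Let $\Delta_N=\sup_{t\le2}|w_N(Nt)-w_N(0)|$. It is bounded in $L^2$ by (15), Proposition 11(1) and Doob's inequality. For $t\le2$,
$$|\phi(t)-\phi(0)|\le\Delta_N1_{\{w_N(0)+\Delta_N>M\}} .$$
The sequence $(w_N(0))$ is tight and $\Lambda_N(2)$ is bounded in $L^4$. Stationarity and Hölder's inequality thus give
$$\mathbb E(\phi(0)I(0))=\mathbb E\int_1^2\phi\,d\Lambda_N\le\mathbb E\big(\phi(0)(\Lambda_N(2)-\Lambda_N(1))\big)+\epsilon(M).$$
Condition on the state at time $0$, and apply Proposition 11(2) with $\eta=\alpha/4$. In the resulting integral, replace $\phi(0)$ by $\phi(t)$ as above. We obtain
$$\mathbb E(\phi(0)I(0))\le\frac\alpha2\,\mathbb E\phi(0)+(1+K)\,\mathbb E(\phi(0);\,I(0)>0)+\epsilon(M).$$

By (4) and assertion (2),
$$\mathbb E(\phi(0);\,I(0)>0)\le m-\mathbb E(w_N(0)\wedge M;\,I(0)>0)\longrightarrow m-\mathbb E\,\frac{m(1+Y)\wedge M}{1+Y},$$
so this term is also $\epsilon(M)$. Relation (5) now gives $(\alpha_N-\alpha/2)\,\mathbb E\phi(0)\le\epsilon(M)$. Hence $(w_N(0))$ is uniformly integrable. Assertion (3) follows from $\mathbb EY=2/\alpha$. ∎

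*Proof of Corollary 3.* Poisson arrivals see the stationary state, so (1) is the case $k=0$ of Theorem 2(2).

For (2), return to the proof of Theorem 6, with a limit $p\in(0,1)$. Under processor sharing, departure times are continuous functions of the arrival times and of the sizes. The number of jobs present in a busy period at a given time is thus a $\mu$-a.e. continuous function of its opening time, its mark and the clock. The fraction of servers with $k$ jobs therefore converges to the stationary probability that an $M/G/1$ processor-sharing queue with load $p$ has $k$ jobs, given that it is busy. This probability is $(1-p)p^{k-1}$ for every service law, see Section 3.3 of Kelly [7]. It remains to use the symmetry of the servers and to average over $p=Y/(1+Y)$.

For (3), a job waits only if $I=0$, and it then waits for the workload of a uniformly chosen server. By Theorems 2(2) and 6(2), the limiting law of the waiting time given $p$ is $(1-p)\delta_0+p\nu_p$. This is the stationary law of the $M/G/1$ waiting time. By Step 4, the mean waiting time $\mathbb E(w_N;\,I=0)$ converges to $\mathbb E(m(1+Y)p)=m\,\mathbb EY=2m/\alpha$. ∎
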